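\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\tE}{\widetilde{E}}

\title[Automorphisms preserving all genus 1 fibrations]{Fibrations of type 3 and automorphisms of K3 surfaces which preserve all genus 1 fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garbagnati and Salgado divide the elliptic fibrations on a K3 double cover $X$ of a rational elliptic surface into three types, the third consisting of those not preserved by the cover involution. We prove that the third type occurs if and only if the involution acts non-trivially on $NS(X)$ and $NS(X)\not\simeq U\oplus E_8\oplus E_8$. We solve the same problem for every involution of every K3 surface. More generally, on a K3 surface with at least two genus 1 fibrations, an automorphism preserving all of them acts trivially on the N\'eron--Severi lattice, with exactly thirteen exceptional lattices.
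\end{abstract}

\maketitle

\section{Introduction}

A K3 surface $X$ usually carries many elliptic fibrations, and an involution $\iota$ helps to classify them, because the fibrations preserved by $\iota$ descend to $X/\iota$. This method goes back to Oguiso \cite{Og}. It was developed in \cite{Kl}, \cite{CG} and \cite{GS2} for involutions acting trivially on the N\'eron--Severi group.

Garbagnati and Salgado \cite{GS} removed this hypothesis when $X$ is a quadratic base change of a rational elliptic surface $R$ and $\iota$ is the cover involution. A fibration is of type 1 if $\iota$ preserves each fiber, of type 2 if $\iota$ permutes the fibers non-trivially, and of type 3 if $\iota$ does not preserve the fibration. By \cite[Theorem 4.2]{GS}, the three types correspond to generalized conic bundles, splitting genus 1 pencils and non-complete linear systems on the quotient. So the fibrations on the quotient account for all those on $X$ exactly when type 3 is absent. It is absent if $\iota$ acts trivially on $NS(X)$ \cite[Corollary 4.3]{GS}, and also in one example with $NS(X)\simeq U\oplus 2E_8$ \cite[Section 5.3]{GS}. Other specific families were studied in \cite{BDG} and \cite{CGS}.

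We prove that this example is the only one. In every other case in which $\iota$ acts non-trivially on $NS(X)$ there is an elliptic fibration of type 3, and there are infinitely many unless $NS(X)\simeq U\oplus2E_8\oplus A_1$ (Theorem \ref{thm:RES}).

This follows from two results valid for all K3 surfaces. Theorem \ref{thm:aut} says that, if $X$ has at least two genus 1 fibrations, an automorphism preserving all of them acts trivially on $NS(X)$, unless $NS(X)$ is one of the thirteen lattices of Table \ref{table}. All thirteen occur. There is no exception if $X$ has at least five genus 1 fibrations, and five is optimal. Theorem \ref{thm:inv} concerns an arbitrary involution, symplectic or not. Here there are nine exceptional lattices, and only two if one considers fibrations with a section. We treat the latter variant only for involutions.

The closest general result is due to Nikulin \cite{N4}. He showed that the sublattice of classes with finite $\Aut(X)$-orbit vanishes outside a finite set of N\'eron--Severi lattices of rank at least 3, and he left open the determination of this set; see \cite{BM} and \cite{GMM} for later work. His result implies that our exceptions are finite in number, but does not identify them. Lemma \ref{lem:vertical} adapts his description of this sublattice. We also borrow the use of Eichler transformations and of overlattices from \cite{BM}. No computer calculation is needed.

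Section \ref{sec:def} contains preliminaries. In Section \ref{sec:fibers} we construct new fibrations from a section and the reducible fibers of a given one. Sections \ref{sec:main} and \ref{sec:RES} contain the main theorems, and Section \ref{sec:ex} describes the exceptional surfaces.

\section{Definitions and notation}\label{sec:def}

Let $X$ be a complex projective K3 surface and $S=NS(X)$, of rank $\rho$. Root lattices are negative definite, $|x|^2=-x^2$, and $nK$ is the orthogonal sum of $n$ copies of $K$. We write $A_S=S^*/S$. The Weyl group $W$ of $S$ acts trivially on $A_S$.

\subsection{Fibrations}
Genus 1 fibrations correspond to primitive nef isotropic classes $D$, called \emph{fiber classes}. Up to sign, every primitive isotropic class is $W$-equivalent to a fiber class. The \emph{index} $n$ of $D$ is defined by $D\cdot S=n\Z$. The fibration is \emph{elliptic}, i.e.\ it has a section, if and only if $n=1$. Its \emph{frame} is $L=D^\perp/\Z D$. The components of the root sublattice $\Phi\subset L$ correspond to the reducible fibers, which we name by their root types. A section $O$ gives a splitting $S=U\oplus L$. A configuration of $(-2)$-curves forming an extended Dynkin diagram supports a fiber of a genus 1 fibration. For these facts see \cite{Huy} and \cite{SS}.

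Let $N$ be the Nikulin lattice, generated by orthogonal roots $\alpha_1,\dots,\alpha_8$ and $\nu=\frac12\sum\alpha_i$. We call an elliptic fibration \emph{special} if $\Phi=8A_1$ and $\nu\in L$.

The next lemma is Kneser's neighbor construction.

\begin{lemma}\label{lem:neighbor}
Let $S=U\oplus L$ and let $u\in L$ satisfy $u^2\in4\Z$ and $u\cdot L\not\subset2\Z$. Then $X$ has an elliptic fibration with frame $L'\subset L\cup(\frac u2+L)$, where $L'\cap L=\{y\in L: y\cdot u\in 2\Z\}$.
\end{lemma}
\begin{proof}
Let $e,f$ be the standard basis of $U$. The class $c=2e-\frac{u^2}4f+u$ is isotropic and $c\cdot S=\Z$. The map $ae+bf+y\mapsto y-\frac a2u$ is an isometry of $c^\perp/\Z c$ onto such a lattice.
\end{proof}

\subsection{Isometries of prime order}
From now on $g$ is an isometry of $S$ of prime order $p$ which preserves the nef cone. Let $S^g$ be its invariant lattice and $S_g=(S^g)^\perp$. The lattice $S_g$ is negative definite. It has no roots, since the orbit of an effective class has non-zero sum. We consider two hypotheses.
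\begin{itemize}
\item[(Hg)] $X$ has at least two genus 1 fibrations, and $g$ fixes all their classes.
\item[(He)] $X$ has at least two elliptic fibrations, and $g$ fixes all their classes.
\end{itemize}

\begin{lemma}\label{lem:vertical}
Let $D\ne D'$ be fiber classes. Assume that $g$ fixes $D$ and all the fiber classes with the same index as $D'$. Then $S_g$ lies in the $\Q$-span of the fiber components of $D$. In particular $g$ moves one of these components.
\end{lemma}
\begin{proof}
Let $v\in S$ be orthogonal to all the fiber components of $D$. The isometry
$$\psi(x)=x+(x\cdot D)v-(x\cdot v)D-\tfrac12v^2(x\cdot D)D$$
fixes $D$ and these components. So it preserves the set of effective roots, and hence the nef cone. Thus $g$ fixes $\psi(D')$, $D'$ and $D$. As $D\cdot D'>0$, it fixes $v$. So $S_g$ is orthogonal to every such $v$.
\end{proof}

The lemma applies to every $D$ under (Hg), and to every elliptic $D$ under (He).

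\begin{lemma}\label{lem:reflect}
If $h\in S^g$ is primitive and isotropic, then $\pm w(h)$ is a fiber class for some $w\in W$ commuting with $g$.
\end{lemma}
\begin{proof}
Take $h$ effective. Suppose that $h\cdot C<0$ for a $(-2)$-curve $C$, and let $\Sigma$ be the sum of the orbit of $C$. Then $h\cdot\Sigma<0$, so $\Sigma$ is not nef and $C\cdot\Sigma<0$. Hence the orbit consists of disjoint curves, or of two curves meeting once. Apply the product of the reflections in these curves in the first case, and the reflection in $\Sigma$ in the second. This commutes with $g$ and lowers the degree of $h$, so the process ends.
\end{proof}

A lattice $\Lambda$ is $p$-elementary if $pA_\Lambda=0$. We say that it is of \emph{kind} (a) if moreover $\Lambda\simeq U(p)\oplus K$ and, when $p=2$, $x^2\in\Z$ for all $x\in\Lambda^*$.

\begin{lemma}\label{lem:glue}
\begin{enumerate}
\item If $\Lambda$ is of kind {\rm(a)}, then $A_\Lambda$ is generated by the classes $h/p$, where $h\in\Lambda$ is primitive, isotropic and $h\cdot\Lambda=p\Z$.
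\item If $h\in S^g$ is isotropic, $h\cdot S^g=p\Z$ and $h\cdot S\neq p\Z$, then $X$ has an elliptic fibration none of whose sections is fixed by $g$.
\item Such an $h$ exists if $S^g$ is of kind {\rm(a)} and $g$ moves a fiber component $\Theta$ of a fibration whose class $D$ is fixed by $g$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take for $h$ the standard generators $e,f$ of $U(p)$ and the vectors $e-\frac{px^2}2f+px$, with $x\in K^*$.

(2) By Lemma \ref{lem:reflect} we may take $h$ nef. It has index 1, and no section lies in $S^g$.

(3) Otherwise, by (1), $\Theta^+=\frac1p\sum g^i\Theta$ pairs integrally with $(S^g)^*$, so $\Theta^+\in S^g$. Then $-2=(\Theta^+)^2+(\Theta-\Theta^+)^2$ with both terms even. The first is at most $0$ because $\Theta^+\cdot D=0$, and the second is negative. So $\Theta-\Theta^+$ is a root of $S_g$, which is impossible.
\end{proof}

\subsection{Automorphisms}\label{sub:aut}
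If $g$ acts trivially on $A_S$, then by the Torelli theorem it is induced by a symplectic automorphism of order $p$. In this case $\rk S_g=8$ if $p=2$, and $\rk S_g\geq12$ if $p$ is odd \cite{N1}.

The invariant lattice in $H^2(X,\Z)$ of a non-symplectic automorphism of order $p$ is $p$-elementary and contained in $S$. For $p=2$ it is one of 75 lattices, determined by the invariants $(r,a,\delta)$ of \cite[Section 4]{N3}. Each one with $r\geq2$ is of kind (a) or of one of the following kinds:
\begin{itemize}
\item[(b)] $I_{1,r-1}(2)$, where $I_{1,r-1}$ is odd unimodular; here the fixed locus of the involution is an irreducible curve;
\item[(c)] $U\oplus K$, where $K$ is a sum of copies of $A_1,D_4,D_6,E_7,E_8$.
\end{itemize}
Indeed, let $\delta=1$. Then $r=a$ gives (b). For $r-a=2,4,\dots,18$ we obtain $K$ by adding copies of $A_1$ to $0$, $D_4$, $D_6$, $E_7$, $E_8$, $E_8\oplus D_4$, $E_8\oplus D_6$, $E_8\oplus E_7$, $2E_8$ respectively. Of the sixteen lattices with $\delta=0$, eight are of kind (c), with $K=0$, $D_4$, $2D_4$, $3D_4$, $E_8$, $E_8\oplus D_4$, $E_8\oplus2D_4$, $2E_8$. The other eight are of kind (a), with $K=0$, $D_4$, $2D_4$, $N$, $E_8(2)$, $E_8$, $E_8\oplus D_4$, $2E_8$.

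\subsection{Small root lattices}
Consider an elliptic fibration with fiber class $F$ and section $O$, such that $\rk\Phi=\rho-2$. A class $c$ with $d=c\cdot F>0$ can be written as $c=d(O+F+tF+x)$ with $x\in\Phi\otimes\Q$, and then
\begin{equation}\label{eq:c}
c^2=d^2(2t-|x|^2),\qquad c\cdot O=d(t-1).
\end{equation}
It is non-negative on all the fiber components if and only if $x$ lies in the fundamental alcove of $\Phi$. Let $\mu(\Phi)$ be the maximum of $|x|^2$ on the alcove, i.e.\ the squared covering radius. It is additive on orthogonal sums. It is attained only at certain vertices, which we call \emph{deep}. By \cite[Chapters 4 and 21]{CS}, the components with $\mu\le2$ are:
$$\begin{array}{c|cccccccccc}
\Phi&A_1&A_2&A_3,D_4,E_8&A_4&D_5&E_6&A_5,D_6,E_7&A_6&D_7&A_7,D_8\\ \hline
\mu&\frac12&\frac23&1&\frac65&\frac54&\frac43&\frac32&\frac{12}7&\frac74&2
\end{array}$$
There is one deep vertex for $A_{2j-1}$, $E_7$ and $E_8$. There are three for $D_4$ and two in the other cases, and then the symmetries of the Dynkin diagram permute them faithfully. Except for $E_8$, the deep vertices lie in $\Phi^*\setminus\Phi$.

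\begin{lemma}\label{lem:small}
In this situation, if $\mu(\Phi)<4$ then $S=U\oplus\Phi$. If $\mu(\Phi)<2$, then $F$ is the only fiber class. If $\mu(\Phi)=2$, the other fiber classes are the primitive multiples of $O+2F+x$, with $x$ a deep vertex.
\end{lemma}
\begin{proof}
Each coset in $L/\Phi$ contains a vector with $|x|^2\le\mu<4$. This vector is zero or a root, so $L=\Phi$. Let $\mu\le2$. By \eqref{eq:c}, a $(-2)$-curve $c\ne O$ with $d>0$ would have $|x|^2\ge2+2/d^2$. So the only $(-2)$-curves are $O$ and the fiber components. Hence an isotropic $c$ is nef if and only if $x$ is in the alcove and $|x|^2\geq2$.
\end{proof}

\section{Sections and reducible fibers of the preserved fibrations}\label{sec:fibers}

In this section we assume (Hg) or (He). We first show that $g$ almost always fixes every section, and then we restrict its action on the reducible fibers.

\subsection{Diagrams through a section}\label{sub:diagrams}
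Fix an elliptic fibration with a section $O$ and $k$ reducible fibers. Let $\Gamma$ be the dual graph of $O$ and the components of these fibers. Let $\Theta_0=\Theta_0(G)$ be the component of a fiber $G$ which meets $O$. The components of $A_m$ are numbered cyclically as $\Theta_i$, $i\in\Z/(m+1)$. A fiber $D_m$ is a chain $C_1,\dots,C_{m-3}$, with $\Theta_0,\Theta_1$ attached to $C_1$ and $\Theta_2,\Theta_3$ attached to $C_{m-3}$.

We call $G$ \emph{forked} if $G\neq A_1,A_2$. A \emph{fork} of $G$ is the path in $G$ from $\Theta_0$ to the nearest component with at least three neighbors in $\Gamma$, together with two more neighbors of that component in $G$. For $A_m$ it is $\Theta_{-1},\Theta_0,\Theta_1$. The graph $\Gamma$ contains the following extended Dynkin diagrams.
\begin{itemize}
\item $\tD(G_1,\dots,G_4)$ consists of $O$ and the four curves $\Theta_0(G_i)$.
\item $\tD(G;G_1,G_2)$ consists of $O$, a fork of $G$, $\Theta_0(G_1)$ and $\Theta_0(G_2)$.
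\item $\tD(G;G')$ consists of $O$ and forks of $G$ and $G'$.
\item $\tE(G;G_1)$ consists of $O$, $\Theta_0(G_1)$ and part of $G$. It is an $\tE_6$ centered at $\Theta_0$ if $G=A_m$, $m\ge5$; an $\tE_7$ centered at $C_1$ if $G=D_m$, $m\geq6$; an $\tE_8$ if $G=E_7$.
\item $\tE(G)$ consists of $O$ and part of $G$. It is an $\tE_7$ centered at $\Theta_0$ if $G=A_m$, $m\ge7$; an $\tE_8$ centered at $C_1$ if $G=D_m$, $m\geq8$.
\end{itemize}
The associated fibrations have the following sections.
\begin{itemize}
\item[(s1)] If $G_i\neq A_1$, each neighbor of $\Theta_0(G_i)$ in $G_i$.
\item[(s2)] For a diagram $\tD$ with a fork of $G\ne A_3,D_4$, each curve of $G$ outside the fork which meets one of its two tips.
\item[(s3)] For $\tE(G;G_1)$, the curve $\Theta_3$ if $G=A_m$, $m\geq6$, and a curve following $C_4$ if $G=D_m$, $m\ge7$.
\item[(s4)] For $\tE(G)$, the curve $\Theta_4$ if $G=A_m$, $m\geq8$, and a curve following $C_6$ if $G=D_m$, $m\ge9$.
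\end{itemize}

\subsection{The action on the sections}

\begin{proposition}\label{prop:sections}
Assume $S\not\simeq U\oplus2E_8$. Under {\rm(He)}, $g$ fixes every section of every non-special elliptic fibration. Under {\rm(Hg)}, it fixes every section of every elliptic fibration.
\end{proposition}
\begin{proof}
Suppose $P=gO\neq O$. By Lemma \ref{lem:vertical}, $P$ is a torsion section. So $P\cdot O=0$, and the height formula \cite[11.8]{SS} gives
\begin{equation}\label{eq:height}\textstyle\sum_G\gamma(G)=4.\end{equation}
Here $\gamma(G)$ depends on the component $\Theta_P(G)$ met by $P$. It is $0$ for $\Theta_0$. Otherwise it is $i(m+1-i)/(m+1)$ for $\Theta_i$ in $A_m$; $1$ for $\Theta_1$ and $m/4$ for $\Theta_2,\Theta_3$ in $D_m$; $4/3$ for $E_6$; and $3/2$ for $E_7$.

Call an extended Dynkin diagram $\Delta\subset\Gamma$ through $O$ \emph{good} if $g$ fixes its fiber class. This holds if it has a section. For good $\Delta$, the diagrams $\Delta$ and $g\Delta\ni P$ support distinct fibers of one fibration, so they do not meet. This has three consequences.
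\begin{itemize}
\item[(i)] $P$ does not meet $\Delta$. In particular $\gamma(G)>0$ for each fiber $G$ used by $\Delta$.
\item[(ii)] If $\Delta$ uses $G$, then $\Theta_P(gG)\in g\Delta$ does not meet $\Delta$.
\item[(iii)] If $\gamma(G)>0$ and $\Delta$ does not use $G$, then $\Delta$ \emph{fills} $g^{-1}G$, i.e.\ it contains all the components of $g^{-1}G$ but one.
\end{itemize}
For (iii), the components of $G$ other than $\Theta_0$ form a connected curve which is disjoint from $\Delta$ and meets $P$, so they lie in $g\Delta$. We claim that the fibration is special or that $\Phi=D_{16}$.

\emph{Case $\Phi=kA_1$.} Exactly eight fibers have $\gamma>0$. If $k>8$, take three of them and one other fiber. The resulting $\tD_4$ has the section $P$, contradicting (i). So the fibration is special. In the remaining cases some fiber is not $A_1$.

\emph{Case $k\geq4$.} Let $G_1\ne A_1$. Every $\tD(G_1,\dots,G_4)$ is good by (s1), so all $\gamma(G)>0$. If $k\geq5$, then by (iii) every $G\ne G_1$ is $A_1$, and a $\tD_4$ using $G_1$, $G$ and $gG$ contradicts (ii). If $k=4$, then by (ii) all the fibers are forked. Applying (iii) to $\tD(G_1;G_2,G_3)$ gives $gG_1=G_4$. In the same way $gG_1=G_3$, a contradiction.

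\emph{Case $k=3$, with two forked fibers $G_1,G_2$.} The diagram $\tD(G_1;G_2,G_3)$ is good and uses all the fibers. So all $\gamma(G)>0$, and $G_1\neq A_3,D_4$ by (ii). Likewise $G_2\ne A_3,D_4$. Then $\tD(G_1;G_2)$ is good by (s2). It fills no fiber, since $\gamma>0$ excludes $E_8$. This contradicts (iii).

\emph{Remaining cases with $k=2,3$.} By \eqref{eq:height} we may assume $\gamma(G_1)\geq2$, and $\gamma(G_1)\geq8/3$ if $k=3$. So $G_1=A_m$ with $m\ge7$, or $G_1=D_m$ with $m\geq8$. The diagrams $\tE(G_1;G)$ are good, so all $\gamma(G)>0$. If $G_1\ne A_7,D_8$, then $\tE(G_1)$ is good and fills no fiber, contradicting (iii). Hence $k=2$ and $\gamma(G_1)=\gamma(G_2)=2$, and by symmetry each fiber is $A_7$ or $D_8$.

If $G_1=A_7$, take an $\tE_7$ centered at $\Theta_0$ with arms $(\Theta_{-1})$, $(\Theta_1,\Theta_2,\Theta_3)$ and a third arm running through $O$ into $G_2$. It has the section $\Theta_4=\Theta_P(G_1)$, contradicting (ii). If both fibers are $D_8$, take the diagram formed by $G_1\setminus\{\Theta_1\}$, $O$ and the fork of $G_2$. It has a section in $G_2$ and meets $P$, contradicting (i).

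\emph{Case $k=1$.} Since $\rk\Phi\le18$, equation \eqref{eq:height} leaves $D_{16}$, $A_{15}$, and $A_{17}$ with $\Theta_P=\Theta_6$ up to orientation. In the last two cases $O,\Theta_{-2},\dots,\Theta_5$ form an $\tE_8$, say $\Delta$, with section $\Theta_6$. For $A_{17}$ this contradicts (ii). For $A_{15}$ only six components are disjoint from $\Delta$, while $g\Delta$ contains eight. The claim is proved.

Let $\Phi=D_{16}$. Then $g$ reverses the chain $C_1,\dots,C_{13}$, so $p=2$ and $\rk S_g=8$. The saturation of $\Phi$ is unimodular, so $S\simeq U\oplus2E_8\oplus M$, where $M\neq0$ has no roots and has rank at most 2. Choose a primitive $v\in M$. Choose $a$ in the second $E_8$ with $|a|^2\in\{2,4\}$ and $(a+v)^2\in4\Z$. Lemma \ref{lem:neighbor}, with $u=a+v$, gives a frame $E_8\oplus L_1$ with $\rk L_1\le10$.

The roots of $L_1$ lying in the second $E_8$ form $D_8$ if $|a|^2=4$, and $E_7\oplus A_1$ if $|a|^2=2$. Any other root is $(a'+v')/2$, with $a'\equiv a$ and $v'\equiv v$ modulo 2; here $|v'|^2\geq4$, so $|a'|^2\le4$. An $E_8$ in $L_1$ would contain this $D_8$ or $E_7$, for reasons of rank. In the first case this is impossible because the other roots are outside the span of $D_8$. In the second it is impossible because $a'=\pm a$, so they are orthogonal to $E_7$. Thus the new fibration has exactly one fiber $E_8$. By the claim, $g$ fixes its sections. So $g$ acts trivially on this fiber and permutes the simple roots of $L_1$. Lemma \ref{lem:vertical} gives $\rk S_g\le5$, a contradiction.

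So the fibration is special. Under (Hg) all diagrams are good, and a $\tD_4$ using $G$ and $gG$ contradicts (ii).
\end{proof}

\begin{lemma}\label{lem:special}
Suppose that $X$ has a special fibration. If $\rho=10$, it is the only elliptic fibration on $X$. If $\rho>10$, then $X$ has a non-special elliptic fibration.
\end{lemma}
\begin{proof}
By \eqref{eq:height} the saturation of $\Phi$ is $N$. Let $P$ be the 2-torsion section.

Let $\rho=10$ and let $c\ne F$ be a fiber class, written as in \eqref{eq:c}. Put $x_i=x\cdot\alpha_i\in[0,1]$. The inequality $c\cdot O\geq0$ gives $\sum x_i^2\geq4$, and by symmetry $c\cdot P\ge0$ gives $\sum(1-x_i)^2\geq4$. Hence four of the $x_i$ are 1 and four are 0. So $c/d\in S^*\setminus S$, and $c$ is not elliptic.

Let $\rho>10$. Suppose that for some $y\in L$ the numbers $y\cdot\alpha_i$ do not all have the same parity. Then the class of some $\tD(G_1,\dots,G_4)$ has odd product with $y$ and product 2 with $F$. It is elliptic and not special.

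Otherwise $L=N\oplus M$, where $M\ne0$ has no roots. Take a primitive $v\in M$ and use Lemma \ref{lem:neighbor}. If $v^2\notin4\Z$, take $u=\alpha_1+v$. Then $L'$ contains all the $\alpha_i$ but not $\nu$, so it is not special. If $v^2\in4\Z$, take $u=\nu+v$. Every root of $L'$ is then $(a+v')/2$ with $a\equiv\nu$ modulo 2 in $N$ and $|a|^2\le4$, which forces $a=\pm\nu$. So every root has product $\pm2$ with $\nu$. As $|\nu|^2=4$, there cannot be eight orthogonal roots.
\end{proof}

\subsection{The action on the reducible fibers}
In this subsection we also assume $S\not\simeq U\oplus2E_8$ and $gO=O$. We say that $g$ \emph{moves} $G$ if $gG\neq G$. We say that it \emph{flips} $G$ if $gG=G$ and $g$ permutes the components of $G$ non-trivially. By Lemma \ref{lem:vertical} some reducible fiber is moved or flipped. Given $G$, let $\Phi_0$ be the root lattice of the other fibers.

\begin{lemma}\label{lem:rules}
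\begin{enumerate}
\item If $g$ flips $G=A_m$, then $m\le7$, and $m\le5$ if $k\geq2$. Moreover $\Phi_0$ is $0$, or a sum of two unforked components, or one of $A_1,\dots,A_4,D_4,D_5,E_6,E_8$.
\item If $g$ flips $A_m$ with $m\ge4$, $D_5$ or $E_6$, then $\Phi_0\in\{0,A_1,A_2\}$. If it flips $D_7$, then $\Phi_0=0$.
\item If $g$ moves a forked fiber, then $\Phi=2A_3$ or $2D_4$. If $g$ moves a reducible fiber and $k\geq5$, then $\Phi=kA_1$.
\item Assume {\rm(Hg)}. If $g$ flips $D_4$, then $\Phi_0\in\{0,A_1,A_2\}$. If it flips $D_6$, then $\Phi_0=0$.
\item Assume {\rm(Hg)}. If $g$ moves an unforked fiber, then $k\le4$, no fiber is $D_6$ or $E_7$, and no fiber is forked if $k=4$.
\end{enumerate}
\end{lemma}
\begin{proof}
A diagram of Section \ref{sub:diagrams} with a section is $g$-invariant, since its class and the curve $O$ are fixed. Its fibration is not special, so its sections are fixed too. Under (Hg) every diagram through $O$ is invariant.

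(1) The sections in (s1), (s3) and (s4) are moved by a flip of $A_m$, so the corresponding diagrams cannot exist. Then (s3) and (s4) bound $m$. By (s1), $\Phi_0$ cannot have three components, or two of which one is forked, or a component $H$ for which $\tE(H;G)$ is defined.

(2) The sections in (s2), and in (s3) for $D_7$, would be moved.

(3) Let $G$ be forked and moved. If $k\geq3$, then $\tD(G;gG,G_2)$ has a section in the moved fiber $gG$. So $k=2$, and (s2) for $\tD(G;gG)$ gives $G=A_3$ or $D_4$. If $k\geq5$ and $G$ is moved, there is a $\tD_4$ using $G$ and not $gG$. Unless $\Phi=kA_1$, it can be chosen with a section.

(4) A flip moves one of the three forks of $D_4$. For $G=D_6$ it exchanges the two diagrams $\tE(G;G_1)$.

(5) In each excluded case there is a diagram using the moved fiber $G$ and not $gG$: respectively a $\tD_4$, a diagram $\tE(H;G)$, or a diagram $\tD(H;G,G_2)$.
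\end{proof}

\begin{corollary}\label{cor:rules}
\begin{enumerate}
\item The isometry $g$ is not induced by a symplectic involution.
\item Under {\rm(Hg)}, if $p$ is odd, then $p=3$, $\rk S_g=2$ and $\Phi=\Phi_1\oplus\Phi_2$, with $\Phi_1\in\{3A_1,D_4\}$ and $\Phi_2\in\{0,A_1,A_2\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) A symplectic involution preserving $O$ acts non-trivially on the base, because the inversion on the fibers is non-symplectic. So at most two fibers are not moved. By Lemma \ref{lem:vertical}, $\rk S_g=8$ is the number of pairs of simple roots of $\Phi$ exchanged by $g$. We bound this number by Lemma \ref{lem:rules}. It is at most 3 if $k=1$, and at most 4 if a forked fiber is moved. If $k\geq5$ it is at most 6, since $k\le12$. In the other cases $k\le4$, and each flipped fiber and each moved pair contributes at most 2, so it is at most 6. This is a contradiction.

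(2) If $g$ moves a reducible fiber, Lemma \ref{lem:rules}(3),(5) give $p=3$, $k\le4$ and no forked fibers. The three moved fibers are not $A_2$, since the eight diagrams $\tE_6$ centered at $O$ cannot all be invariant. If $g$ moves no reducible fiber, it flips a fiber $D_4$, and Lemma \ref{lem:rules}(4) applies.
\end{proof}

\section{Automorphisms and fibrations of type 3}\label{sec:main}

We now state the two general theorems. This section proves that there are no exceptions besides those listed. The converse statements and the numbers in Table \ref{table} are proved in Section \ref{sec:ex}.

\begin{table}[h]
$$\begin{array}{|lc|lc||lc|}\hline
\multicolumn{4}{|c||}{\text{List I}}&\multicolumn{2}{c|}{\text{List II}}\\ \hline
U\oplus A_7&2&U\oplus A_3\oplus E_8&2&U\oplus4A_1&2\\
U\oplus A_5\oplus A_1&2&U\oplus2E_8&2&U\oplus2A_1\oplus D_4&4\\
U\oplus A_3\oplus2A_1&2&U(2)\oplus A_2&2&U\oplus2A_1\oplus E_8&2\\
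U\oplus2A_3&2&U(2)\oplus A_3&3&U(2)\oplus2A_1&3\\
U\oplus A_3\oplus D_4&4&&&&\\ \hline
\end{array}$$
\caption{The exceptional lattices, with the number of genus 1 fibrations}\label{table}
\end{table}

\begin{theorem}\label{thm:aut}
Let $X$ be a K3 surface with at least two genus 1 fibrations. If an automorphism of $X$ preserves all of them and acts non-trivially on $NS(X)$, then $NS(X)$ is one of the thirteen lattices of Table \ref{table}. In particular $X$ has at most four genus 1 fibrations. Each of the thirteen lattices occurs.
\end{theorem}

\begin{theorem}\label{thm:inv}
Let $\iota$ be any involution of a K3 surface $X$ which acts non-trivially on $NS(X)$.
\begin{enumerate}
\item Let $X$ have at least two genus 1 fibrations. Then none of them is of type 3 if and only if $NS(X)$ is in List I.
\item Let $X$ have at least two elliptic fibrations. Then none of them is of type 3 if and only if $NS(X)$ is $U\oplus2E_8$ or $U\oplus A_3\oplus E_8$.
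\end{enumerate}
\end{theorem}

\subsection{Symplectic automorphisms}

\begin{proposition}\label{prop:sympl}
If {\rm(Hg)} holds and $g$ acts trivially on $A_S$, then $S\simeq U\oplus2E_8$.
\end{proposition}
\begin{proof}
Suppose not. By Proposition \ref{prop:sections}, Corollary \ref{cor:rules} and Section \ref{sub:aut}, $X$ has no elliptic fibration. So $\rho\le12$ by \cite[Lemma 12.22]{SS}, and therefore $p=2$.

Let $D$ be a fiber class, of index $n$. On $\Phi\otimes\Q$ the eigenvalue $-1$ of $g$ has multiplicity 8, by Lemma \ref{lem:vertical}, and the eigenvalue 1 has multiplicity at most 2. So the trace is at most $-6$. A preserved fiber contributes to the trace its number of fixed components minus one. Hence at least six fibers are preserved and have no fixed component. Such a fiber with $2j$ components contributes $j-1$ to the invariant part. So one of them, say $G_1$, is an $A_1$ on which $g=-1$.

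The overlattice $S'=S+\Z\frac Dn$ is isometric to $U\oplus L$. This is the N\'eron--Severi lattice of the Jacobian K3 surface $J$ of the fibration, since $J$ is the moduli space of sheaves with Mukai vector $(0,D,0)$ \cite[Chapter 11, Section 4]{Huy}. Identify $S'$ with $NS(J)$ so that $D/n$ is nef. The nef cone of $J$ lies in a $W$-chamber of $S$ containing $D$. After applying an element of $W$ which fixes $D$, and hence preserves $S'$, we may assume that it lies in the nef cone of $X$.

The fibration $D/n$ on $J$ is elliptic, with the same root lattice $\Phi$. The classes of $\tD(G_1,G_3,G_4,G_5)$ and $\tD(G_2,G_3,G_4,G_5)$ on $J$ are isotropic and nef on $X$. So $g$ fixes their difference $\Theta_0(G_1)-\Theta_0(G_2)$. This is impossible, since its image in $\Phi$ has a non-zero component in $G_1$.
\end{proof}

\subsection{Non-symplectic involutions}

\begin{lemma}\label{lem:c}
Assume {\rm(Hg)} or {\rm(He)}. Suppose that $p=2$, that $S^g$ is of kind {\rm(c)}, that $S\not\simeq U\oplus2E_8$, and that $g$ fixes all the sections of all elliptic fibrations. Then $X$ has an elliptic fibration with $S=U\oplus\Phi$ and $\mu(\Phi)\le2$. Moreover $\Phi$ has a component $A_m$ with $m\geq2$, $D_5$, $D_7$ or $E_6$.
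\end{lemma}
\begin{proof}
By Lemma \ref{lem:reflect} there is an elliptic fibration with $L^g=K$. By Lemma \ref{lem:vertical}, $\rk\Phi=\rho-2$. The Weyl group of $K$ contains $-1$, and this element acts on $L$ as $-g$. Since $g$ permutes the simple roots, $-g$ is the longest element of the Weyl group of $\Phi$. So $g$ moves no reducible fiber, and it flips exactly the fibers $A_m$ with $m\geq2$, $D_m$ with $m$ odd, and $E_6$. There is no $D_m$ with $m\geq8$, as its invariant roots would form a component of $K$ which is not allowed.

We apply Lemma \ref{lem:rules}(1),(2). If there is a fiber $A_2$, then $\mu(\Phi_0)\le4/3$, so $\mu(\Phi)\le2$. Assume there is none. If there is a fiber $G=A_m$ with $m\geq4$, $D_5$, $D_7$ or $E_6$, then $\mu(G)\le2$, and either $\Phi=G$, or $\Phi=G\oplus A_1$ with $\mu(G)\le3/2$. Otherwise $g$ flips a fiber $A_3$, and $\Phi_0\in\{0,A_1,2A_1,A_3,D_4,E_8\}$. In all cases $\mu(\Phi)\le2$, and Lemma \ref{lem:small} applies.
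\end{proof}

\begin{lemma}\label{lem:b}
Assume {\rm(Hg)}. If $g$ is induced by a non-symplectic involution $\iota$ and $S^g$ is of kind {\rm(b)}, then $S$ is $U(2)\oplus A_2$, $U(2)\oplus A_3$ or $U\oplus 2E_8$.
\end{lemma}
\begin{proof}
Assume $S\not\simeq U\oplus2E_8$. Let $\pi:X\to Y=X/\iota$ be the quotient. Then $Y$ is rational and the branch curve $B\in|-2K_Y|$ is irreducible. Comparing discriminants gives $S^g=\pi^*\Pic Y$. We have $r\geq3$, because for $r=2$ a reflection exchanges the two isotropic rays of $S^g$.

By Proposition \ref{prop:sections} and Lemma \ref{lem:glue}(2), $h\cdot\pi_*x=\pi^*h\cdot x$ is even for all $x\in S$ and all isotropic $h\in\Pic Y$. In a standard basis $H,E_1,\dots,E_{r-1}$, the isotropic classes $H-E_i$ span the orthogonal of $K_Y$ modulo 2. Therefore
\begin{equation}\label{eq:char}
\pi_*x\equiv0\ \text{ or }\ K_Y\pmod 2\qquad\text{for all }x\in S.
\end{equation}

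Choose a $\mathbb P^1$-fibration on $Y$. It induces a genus 1 fibration on $X$, which has a fiber component $\Theta\ne\iota\Theta$. The class of $e=\pi(\Theta)$ is not divisible by 2, since $e$ is a whole fiber or a curve with $e^2=-2+\frac12B\cdot e\in\{-1,-2\}$. By \eqref{eq:char}, $e\equiv K_Y$, so $e$ has odd product with every $(-1)$-curve. Hence there is exactly one reducible fiber, and $e$ is a component of it.

The components of this fiber and a section form a basis of $\Pic Y$, so $e$ is the only component that splits in $X$. Every $(-2)$-curve splits, being disjoint from $B$. The multiplicities of the $(-1)$-curves in the fiber add up to 2. So the fiber is $E+e$ with $e^2=-1$, or a chain $E+e+E'$ with $e^2=-2$.

Put $M=\langle e\rangle$ or $M=\langle e,E\rangle$ respectively. This lattice is unimodular and contains the characteristic vector $e$, so $M^\perp\simeq U$. Hence $S^g+\Z\Theta$ is $U(2)\oplus A_2$ or $U(2)\oplus A_3$. By Lemma \ref{lem:vertical}, $S_g$ has rank 1. It is generated by $\Theta-\iota\Theta$, whose square is $-6$ or $-4$. Finally \eqref{eq:char} gives $S=S^g+S_g+\Z\Theta=S^g+\Z\Theta$.
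\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:aut}]
Assume $S\not\simeq U\oplus2E_8$. The automorphism $\varphi$ fixes the sum of two fiber classes, which has positive square, so it has finite order. Replacing $\varphi$ by a power, we may assume that $g=\varphi^*|_S$ has prime order $p$ and that the order of $\varphi$ is a power of $p$. Then (Hg) holds. By Propositions \ref{prop:sections} and \ref{prop:sympl}, $g$ fixes all sections and acts non-trivially on $A_S$. So $\varphi$ acts on $H^{2,0}(X)$ with order $p^s$, where $s\geq1$.

If $s=1$, then $\varphi$ has order $p$, and we put $\Lambda=S^g$. If $s\geq2$, then $\varphi^{p^{s-1}}$ is non-symplectic of order $p$ and trivial on $S$, and we put $\Lambda=S$. In both cases $\Lambda$ is the invariant lattice of a non-symplectic automorphism of order $p$.

The lattice $\Lambda$ is not of kind (a). For $s=1$ this follows from Lemma \ref{lem:glue}(2),(3). For $s\ge2$, each generator in Lemma \ref{lem:glue}(1) would equal $\pm D/p$ in $A_S$ for a fiber class $D$, so $g$ would be trivial on $A_S$.

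\emph{Let $p$ be odd.} If a primitive isotropic $h\in\Lambda$ had $h\cdot\Lambda=p\Z$, then $h/p$ would split $U$ off the even lattice $\Lambda^*(p)$, and $\Lambda$ would be of kind (a). So $h\cdot\Lambda=\Z$ for all such $h$, and $\Lambda=U\oplus K$. The discriminant form of $K$ is anisotropic, since $x\in K^*\setminus K$ with $x^2\in2\Z$ would give the vector $h=p(e-\frac{x^2}2f+x)$.

Thus $X$ has an elliptic fibration, and $p=3$ by Corollary \ref{cor:rules}(2). The anisotropic forms over $\mathbb F_3$ are those of $0$, $A_2$, $2A_2$ and $E_6$. The form determines the signature modulo 8. So by \cite[Corollary 1.13.4]{N2} we may take $K$ to be a sum of copies of $A_2$, $E_6$ and $E_8$.

If $s\geq2$, the fibration with frame $K$ contradicts Corollary \ref{cor:rules}(2). If $s=1$, Lemmas \ref{lem:vertical} and \ref{lem:reflect} give an elliptic fibration with $L^g=K$ and $\rk\Phi=\rho-2$. Since $K$ is spanned by invariant roots and has no component $A_1$, the same corollary gives $\Phi=D_4$ or $D_4\oplus A_2$. Then $\mu(\Phi)<2$, so $X$ has only one fibration, a contradiction.

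\emph{Let $p=2$ and let $\Lambda$ be of kind {\rm(b)}.} For $s=1$ apply Lemma \ref{lem:b}. For $s\geq2$ write $S=I(2)$, and let $\kappa\in I$ be characteristic, with $\kappa^2=10-r$. Then $A_S$ is $I$ modulo 2. The isometry $g$ fixes the classes of the isotropic vectors, and these span the orthogonal of $\kappa$. Being non-trivial, it satisfies $gx\equiv x+\kappa$ for $x^2$ odd. Comparing squares modulo 4 gives $\kappa^2\equiv2$. So $r=4$ or $r=8$, since $r\le11$.

In both cases the quotient of $X$ by the involution which is trivial on $S$ has $-K$ nef and big. It has no $(-2)$-curves, as these would split. So it is a del Pezzo surface of degree $10-r$, and its conic bundles correspond to the fiber classes of $X$. For $r=8$ the conic classes $H-E_i$ and $2H-E_1-\dots-E_4$ span $I\otimes\Q$, so $g=1$. Hence $r=4$ and $S\simeq U(2)\oplus2A_1$.

\emph{Let $p=2$ and let $\Lambda$ be of kind {\rm(c)}.} Then $S=U\oplus\Phi$ with $\mu(\Phi)\le2$. For $s=1$ this is Lemma \ref{lem:c}. For $s\ge2$ take $\Phi=K$. Lemma \ref{lem:rules}(3)--(5) leaves only $2D_4$, $D_4$, $D_4\oplus A_1$, $D_6$, and $2A_1\oplus\Phi'$ with $\Phi'\in\{0,A_1,2A_1,D_4,E_8\}$.

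Since there are two fibrations, $\mu(\Phi)=2$. The solutions of this equation are
\begin{gather*}
A_7,\ A_5\oplus A_1,\ A_3\oplus2A_1,\ 2A_3,\ A_3\oplus D_4,\ A_3\oplus E_8,\ 2E_8,\ 4A_1,\ 2A_1\oplus D_4,\ 2A_1\oplus E_8;\\
D_8,\ D_6\oplus A_1,\ E_7\oplus A_1,\ E_6\oplus A_2,\ 3A_2,\ 2D_4,\ D_4\oplus E_8.
\end{gather*}
By Lemma \ref{lem:small}, $g$ is a non-trivial symmetry of the Dynkin diagram which fixes all the deep vertices. No such symmetry exists for the lattices in the second row. Those in the first row appear in Table \ref{table}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Put $g=\iota^*|_S$. An involution acts as $\pm1$ on the transcendental lattice, hence on $A_S$.

(1) The lattices in List II are 2-elementary, so $g$ would be trivial on $A_S$. Proposition \ref{prop:sympl} excludes this, and Theorem \ref{thm:aut} leaves List I.

(2) Assume (He) and $S\not\simeq U\oplus2E_8$. By Lemma \ref{lem:special} there is a non-special elliptic fibration, and by Proposition \ref{prop:sections} its sections are fixed by $g$. So $U\subset S^g$, and $\iota$ is non-symplectic by Corollary \ref{cor:rules}(1). It preserves a smooth rational curve, so it has a fixed point and hence a fixed curve.

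Suppose that $P=\iota O\neq O$ for a section $O$ of a special fibration. If $\iota$ is trivial on the base, then $X/\iota$ is ruled over the base. So $S^g\otimes\Q$ is spanned by vertical classes and one more class. With Lemma \ref{lem:vertical} this gives $\rho=2+\rk\Phi=10$, contradicting Lemma \ref{lem:special}. If $\iota$ is not trivial on the base, a fixed curve is a fiber component. It meets $O$ or $P$, and the intersection point lies in $O\cap P=\emptyset$.

Thus $g$ fixes all sections. So $S^g$ is not of kind (a), by Lemma \ref{lem:glue}. It is not of kind (b), since it contains $U$. Lemma \ref{lem:c} gives $S=U\oplus\Phi$, and a second elliptic fibration requires $\mu(\Phi)=2$ and a component $E_8$. Indeed, without such a component the vectors $O+2F+x$ of Lemma \ref{lem:small} lie in $S^*\setminus S$. The last assertion of Lemma \ref{lem:c} now forces $\Phi=A_3\oplus E_8$.
\end{proof}

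\begin{rem}{\rm
In particular type 3 also occurs for symplectic involutions, contrary to a statement in Section 3 of the arXiv version of \cite{GS3}. An involution can permute the points where a fiber meets its image without fixing them. For instance, on a special fibration the translation by the 2-torsion section sends $\tD(G_1,\dots,G_4)$ to a different diagram which meets it.}
\end{rem}

\section{Double covers of rational elliptic surfaces}\label{sec:RES}

We return to the setting of \cite{GS}. Let $X$ be a K3 surface obtained from a rational elliptic surface $R$ by a quadratic base change. Let $\iota$ be the cover involution and $\mathcal E_X$ the induced elliptic fibration. The branch fibers are of type $I_n$, $II$, $III$ or $IV$, and the fibers above them are $I_{2n}$, $IV$, $I_0^*$ or $IV^*$. The involution exchanges two components of $IV$ and of $I_0^*$, and preserves all the other components of these fibers (\cite[Section 2]{GS}, \cite[Section 3]{GS2}).

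\begin{theorem}\label{thm:RES}
The surface $X$ has an elliptic fibration of type 3 if and only if $\iota$ acts non-trivially on $NS(X)$ and $NS(X)\not\simeq U\oplus2E_8$. In this case it has infinitely many, unless $NS(X)\simeq U\oplus2E_8\oplus A_1$.
\end{theorem}
\begin{proof}
The conditions are necessary by Theorem \ref{thm:inv}(1). Conversely, assume that $g=\iota^*|_S\neq1$ fixes all the elliptic fiber classes. We first show that $\mathcal E_X$ is not the only elliptic fibration.

The zero section of $\mathcal E_X$ is invariant. So $S^g$ contains $U$ and is of kind (a) or (c). Its rank is at least $\rho(R)=10$. In kind (a), Lemma \ref{lem:reflect} gives an invariant fiber class $D$ with $D\cdot S^g=2\Z$. Lemma \ref{lem:vertical} applies to $D$, with $D'$ the class of $\mathcal E_X$. Then Lemma \ref{lem:glue} gives an elliptic fibration with no invariant section, which is not $\mathcal E_X$.

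In kind (c) there is an elliptic fibration with $L^g=K$ of rank at least 8. For $\mathcal E_X$, the invariant roots form at most two components, of type $A_{2n-1}$ or $E_6$. Among these only $A_1$ is allowed in $K$, so the two fibrations differ.

By Theorem \ref{thm:inv}(2), $S$ is $U\oplus2E_8$ or $U\oplus A_3\oplus E_8$. The two fibrations of the latter have a single fiber $II^*$ and a single fiber $I_7^*$ respectively. Neither can be $\mathcal E_X$, whose unramified fibers come in pairs. This proves the first assertion.

Suppose now that there are finitely many elliptic fibrations of type 3, and at least one. Let $V\subset S\otimes\Q$ be the smallest subspace containing all but finitely many elliptic fiber classes. It is $\Aut(X)$-invariant and contained in $S^g\otimes\Q$. There are at least two elliptic fiber classes outside $V$. The sum of all of these is invariant and has positive square, so $\Aut(X)$ is finite. Then $R$ has finite Mordell--Weil group, so its root lattice has rank 8. That of $\mathcal E_X$ has rank at least 16, so $\rho\geq18$. By Nikulin's list of the lattices with finite automorphism group (\cite{N3}, reproduced in \cite[Section 3]{N4}), $S$ is $U\oplus2E_8$ or $U\oplus2E_8\oplus A_1$.
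\end{proof}

Together with \cite[Corollary 4.4]{GS}, this turns the sufficient condition of \cite[Corollary 4.5]{GS} into a criterion.

\begin{corollary}
Let both branch fibers be smooth. Then every elliptic fibration other than $\mathcal E_X$ is induced by a conic bundle on $R$ if and only if $\rho(X)=10$ or $NS(X)\simeq U\oplus2E_8$.
\end{corollary}

\section{Examples}\label{sec:ex}

It remains to count the fibrations for the lattices of Table \ref{table} and to show that they are exceptions. These lattices belong to the lists of Nikulin and Vinberg of K3 surfaces with finite automorphism group, whose $(-2)$-curves are known; see \cite{Ro}. We give direct arguments.

\subsection{The fibrations}
For the ten lattices $U\oplus\Phi$ the count follows from Lemma \ref{lem:small}. If $\Phi=A_3\oplus E_8$ or $2E_8$, the second fibration is given by $\tD(G;G')$. It is elliptic by (s2), with a fiber $D_{11}$ or $D_{16}$. For $U(2)\oplus2A_1$ the fibrations come from the three conic bundles on a del Pezzo surface of degree 6, as in the proof of Theorem \ref{thm:aut}.

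Let $S=U(2)\oplus A_m$ with $m=2,3$. Let $e,f$ be the standard basis of $U(2)$, let $\alpha_i$ be the simple roots of $A_m$, and put $\theta=\sum\alpha_i$. The roots $\alpha_1,\dots,\alpha_m,e-\theta,f-\theta$ form a basis of $S$. Removing any one of them leaves a finite or an extended Dynkin diagram. So they bound a simplicial cone in the closed positive cone \cite[Section 6.8]{Hum}, and we may assume that it contains the nef cone. Its primitive isotropic vectors are $e$, $f$ and, for $m=3$, $e+f-\alpha_1-2\alpha_2-\alpha_3$. Their halves give distinct classes in $A_S$, so no two of them are $W$-equivalent. Hence they are exactly the fiber classes.

\subsection{The involutions for List I}
For $U\oplus A_3\oplus E_8$ and $U\oplus2E_8$ the two fibrations have different reducible fibers, so every automorphism preserves both. In the other seven cases, the elements $D/n\in A_S$, where $D$ is a fiber class and $n$ its index, are distinct and of order at most 2. An involution acts as $\pm1$ on $A_S$, so it preserves every fibration. This completes the proof of Theorem \ref{thm:inv}.

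Each lattice in List I embeds primitively in the K3 lattice, so it is a N\'eron--Severi lattice. Each one except $U\oplus2E_8$ fails to be 2-elementary and has a fibration of index at most 2. A divisor of degree 2 on the generic fiber defines a non-symplectic involution, which is therefore non-trivial on $S$. For $U\oplus2E_8$ take the cover involution of \cite[Section 5.3]{GS}.

\subsection{The automorphisms for List II}
Let $g$ exchange the two summands $A_1$, or two pairs of them in the case of $4A_1$. It preserves the nef cone and fixes all the fiber classes. For the lattices $U\oplus\Phi$ this follows from Lemma \ref{lem:small}. For $U(2)\oplus2A_1$, $g$ is the central symmetry of the hexagon of lines on the del Pezzo surface. In the order of Table \ref{table}, put
$$T=2\langle2\rangle\oplus D_6\oplus E_8,\quad2\langle2\rangle\oplus D_4\oplus E_8,\quad2\langle2\rangle\oplus E_8,\quad U\oplus U(2)\oplus D_6\oplus E_8.$$
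Then $T$ has signature $(2,20-\rho)$, and its discriminant form is opposite to that of $S$.

Use the standard coordinates on each summand, viewing $U\oplus U(2)$ as the even sublattice of $I_{2,2}$. Let $\tau$ act by $(x,y)\mapsto(-y,x)$ on consecutive pairs of coordinates, so that $\tau^2=-1$. It exchanges the two generators of square $\frac12$ of the discriminant groups of $2\langle2\rangle$ and of $D_6$. It is trivial on the other discriminant groups. So, for a suitable gluing, $g\oplus\tau$ extends to the K3 lattice.

Choose a very general $\omega$ with $\omega\cdot\overline\omega>0$ in the $i$-eigenspace of $\tau$. Then $\omega^2=0$, and no non-zero vector of $T$ is orthogonal to $\omega$. The surjectivity of the period map and the Torelli theorem give a K3 surface with N\'eron--Severi lattice $S$ and an automorphism of order 4 inducing $g$. This completes the proof of Theorem \ref{thm:aut}.

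\end{document}
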